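# The Christ–Kiselev theorem in function lattices: exact range, asymptotically sharp constant, and converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mastyło and Sinnamon proved the Christ–Kiselev maximal inequality for operators from a function lattice with a lower $p$-estimate to one with an upper $q$-estimate, when $p<q$. We strengthen this in three ways. For L-convex targets, we show that the exact range of exponents is $p<\max\{q,1\}$, and we bound the $r$-variation in the sharp range $r>\min\{p,2\}$. For Banach lattices, we find the best constant up to an absolute factor; for Lebesgue spaces we find it up to an additive logarithmic error. Finally, we prove a converse: the gap between the exponents is necessary, except in two extreme cases, where we show that it can be absent.

## 1. Introduction

Measures are $\sigma$-finite, scalars are real or complex, and function lattices have full support. Throughout, $E$ and $F$ are quasi-Banach function lattices, and $F$ has the Fatou property.

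A *filtration* $\mathcal A$ is a countable family of measurable sets, totally ordered by inclusion. For a bounded linear operator $T:E\to F$, put
$$
T^*f=\sup_{A\in\mathcal A}|T(f\chi_A)|,\qquad 
V_rf=\sup\Big(\sum_{i=1}^N|T(f\chi_{B_i\setminus B_{i-1}})|^r\Big)^{1/r}.
$$
The second supremum is over chains $\emptyset=B_0\subset B_1\subset\dots\subset B_N$ with $B_1,\dots,B_N\in\mathcal A$. Thus $T^*f\le V_rf$, and $V_rf$ decreases as $r$ increases.

Let $K(E,F)\in[0,\infty]$ be the least constant such that
$$
\|T^*f\|_F\le K(E,F)\,\|T\|\,\|f\|_E
$$
for all $T$, $\mathcal A$ and $f$. Let $C(p,q)$ be the supremum of $K(L^p_\mu,L^q_\nu)$ over all measures $\mu,\nu$. This is the best constant in the classical Christ–Kiselev theorem.

The lattice $E$ satisfies a *lower $p$-estimate*, and $F$ satisfies an *upper $q$-estimate*, if for disjoint vectors
$$
\Big(\sum\|x_j\|_E^p\Big)^{1/p}\le \ell_{(p)}(E)\Big\|\sum x_j\Big\|_E,\qquad
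\Big\|\sum y_j\Big\|_F\le u^{(q)}(F)\Big(\sum\|y_j\|_F^q\Big)^{1/q}.
$$
We write $M_{(p)}(E)$ and $M^{(q)}(F)$ for the usual $p$-concavity and $q$-convexity constants [LT]. A lattice is *L-convex* if it is $\tau$-convex for some $\tau>0$ [Ka]. All Banach lattices and all spaces $L^q$ and $L^{q,s}$ are L-convex.

### Previous results

Christ and Kiselev [CK] proved that $C(p,q)\le(1-2^{1/q-1/p})^{-1}$ for $1\le p<q\le\infty$. The corresponding problem for matrices goes back to Kwapień and Pełczyński [KP] and Bennett [Be].

Mastyło and Sinnamon [MS, Theorem 3.2] proved that $K(E,F)<\infty$ if $E$ has a lower $p$-estimate, $F$ has an upper $q$-estimate, and $p<q$. For Banach $F$ and $q\ge1$, their bound is
$$
K(E,F)\le\gamma(p,q)\,\ell_{(p)}(E)\,u^{(q)}(F),\qquad 
\gamma(p,q)=\frac{2^{1/q}}{1-(2^{p/q}-1)^{1/p}}.
$$
This bound and its dual version are also the best bounds for $C(p,q)$ that I know of.

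For operators $L^p\to L^q$, the $r$-variation was bounded for $r>p$ by Oberlin, Seeger, Tao, Thiele and Wright [OSTTW, Lemma B.1]. Dabhi [Da] extended this to Lorentz spaces and to several parameters, with the same threshold in the Lebesgue case.

In the converse direction, Berná, Freeman, Oikhberg and Taylor [BFOT] showed that a Banach lattice is $q$-convex for all finite $q$ if every basic sequence in it satisfies a maximal inequality for partial sums (is *bibasic*).

### New results

**Theorem A (exact range).** *Suppose that $E$ satisfies a lower $p$-estimate, that $F$ is L-convex and satisfies an upper $q$-estimate, and that*
$$0<p<\max\{q,1\}.$$
*Then for every $r>\min\{p,2\}$,*
$$\|T^*f\|_F\le\|V_rf\|_F\le C\|T\|\|f\|_E,$$
*with $C$ independent of $T$, $\mathcal A$ and $f$. Both ranges are sharp:*

1. *If $q<\infty$ and $p\ge\max\{q,1\}$, there are such lattices with $K(E,F)=\infty$.*
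2. *If $1<p<q<\infty$, there are a bounded $T:L^p\to L^q$ and a filtration for which $V_{\min\{p,2\}}$ is unbounded.*

So for $p<1$, no relation between $E$ and $F$ is needed. For $p>2$, the variation range improves that of [OSTTW, Da] even on Lebesgue spaces.

For $1\le p<q\le\infty$, set
$$
\alpha=\frac1p,\qquad \beta=1-\frac1q,\qquad \theta=\frac1p-\frac1q=\alpha+\beta-1,\qquad m=\frac{\min\{\alpha,\beta\}}{\alpha+\beta},
$$
$$
R=\frac{\min\{\alpha,\beta\}}{\theta},\qquad \Lambda=\frac{\tan(\pi m/2)}{\pi\theta}.
$$
Since $0<m\le\frac12$ and $\theta\le\min\{\alpha,\beta\}\le1$, we have
$$
\frac14\le \frac R4\le\frac m{2\theta}\le\Lambda\le\frac m\theta\le R. \tag{1}
$$

**Theorem B (best constant).** *There is an absolute constant $c$ such that the following hold for all $1\le p<q\le\infty$ and all Banach function lattices $E,F$ as above.*

- (a) $K(E,F)\le eR\,\ell_{(p)}(E)\,u^{(q)}(F)$.
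- (b) $K(E,F)\le\big(\Lambda+c\log(2+\Lambda)\big)M_{(p)}(E)\,M^{(q)}(F)$.
- (c) $C(p,q)\ge\Lambda-c$.

*Consequently (a) is optimal up to an absolute factor, and, uniformly in $p$ and $q$,*
$$C(p,q)=\Lambda+O\big(\log(2+\Lambda)\big).$$

This gives the exact asymptotics of $C(p,q)$ in every regime in which it is unbounded. For example, if $1<p<\infty$, then
$$
\lim_{q\downarrow p}\Big(\frac1p-\frac1q\Big)C(p,q)=\frac1\pi\tan\frac{\pi}{2\max\{p,p'\}}.
$$
The corresponding limit for $\gamma(p,q)$ is $2^{1/p}/\log4$, which is about $3.2$ times larger at $p=2$. The constant $\gamma$ is also not of the right order in general: $\gamma(p,2p)\to\infty$ as $p\to\infty$, whereas (a) gives the bound $2e$.

For a Banach lattice $X$, let
$$
s(X)=\sup\{q: X\text{ has an upper $q$-estimate}\},\quad 
\sigma(X)=\inf\{p: X\text{ has a lower $p$-estimate}\}.
$$
Say that $X$ has *property* (U) if there is a constant $U$ such that, for all $n$ and all $y_1,\dots,y_n\in X$,
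$$
\Big\|\max_{k\le n}\Big|\sum_{j\le k}y_j\Big|\Big\|_X\le U\sup_{|a_j|\le1}\Big\|\sum_{j\le n} a_jy_j\Big\|_X. \tag{U}
$$
We write $E'$ for the Köthe dual of $E$.

**Theorem C (converse).** *Let $E,F$ be infinite-dimensional Banach function lattices with the Fatou property. Then $K(E,F)<\infty$ if and only if at least one of the following holds:*

- (i) $\sigma(E)<s(F)$;
- (ii) *$F$ has* (U);
- (iii) *$E'$ has* (U).

*Condition (ii) forces $s(F)=\infty$, and (iii) forces $\sigma(E)=1$. If $E$ and $F$ are rearrangement-invariant over nonatomic measures, then (ii) means $F=L^\infty$ and (iii) means $E=L^1$, up to equivalent norms.*

Thus the hypothesis of [MS, Theorem 3.2] is necessary whenever $\sigma(E)>1$ and $s(F)<\infty$. I do not have a simpler description of (U) for arbitrary lattices. The last theorem shows that the exceptional cases contain more than the obvious spaces.

Let $\phi:\mathbb N\to(0,\infty)$ be nondecreasing, with $\phi(k)/k$ nonincreasing. The Marcinkiewicz sequence space $\mathfrak m_\phi$ has norm $\sup_k\frac{\phi(k)}k\sum_{i\le k}x_i^\downarrow$, where $x^\downarrow$ is the decreasing rearrangement of $|x|$.

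**Theorem D.** *The space $\mathfrak m_\phi$ has* (U) *if and only if $\sup_k\phi(k^2)/\phi(k)<\infty$.*

For $\phi(k)=1+\log k$, it follows that $K(E,\mathfrak m_\phi)<\infty$ for every $E$, including $E=L^\infty$. Yet $\mathfrak m_\phi$ is not lattice isomorphic to an AM-space, because $\phi$ is unbounded. By (U), every unconditional basic sequence in this space is bibasic. In contrast, [BFOT] shows that if every unconditional basic sequence is *absolute*, then the lattice is lattice isomorphic to an AM-space.

## 2. Common preliminaries

By the Fatou property, it suffices to prove upper bounds for finite filtrations $A_1\subset\dots\subset A_n$, with constants independent of $n$. Put $A_0=\emptyset$, $f_j=f\chi_{A_j\setminus A_{j-1}}$, and $f_I=\sum_{j\in I}f_j$.

Suppose that $E$ has a lower $p$-estimate. For an integer interval $I\subset[1,n]$, define
$$\omega(I)=\max\sum_i\|f_{I_i}\|_E^p,$$
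where the maximum is over partitions of $I$ into intervals. Then
$$
\|f_I\|_E^p\le\omega(I)\le\ell_{(p)}(E)^p\|f_I\|_E^p,\qquad \sum_i\omega(I_i)\le\omega(I) \tag{2}
$$
whenever the $I_i$ are disjoint subintervals of $I$.

Suppose $\omega(I)>0$ and $0<\delta<1$. Let $i_0\in I$ be the first index with $\omega(I\cap[1,i_0])>(1-\delta)\omega(I)$. Let $I^-$ and $I^+$ be the parts of $I$ strictly before and strictly after $i_0$. By (2),
$$
I=I^-\cup\{i_0\}\cup I^+,\qquad \omega(I^-)\le(1-\delta)\omega(I),\qquad\omega(I^+)\le\delta\,\omega(I). \tag{3}
$$

We write $\varepsilon_j$ for independent uniform random signs. For scalars $z_j$ and any index $i$,
$$
\mathbb P\Big(\Big|\sum_j\varepsilon_jz_j\Big|\ge|z_i|\Big)\ge\frac12, \tag{4}
$$
because $\max\{|z+z_i|,|z-z_i|\}\ge|z_i|$ for every $z$.

As in [KP], our counterexamples use the Hilbert matrix $H_n$, with entries $1/(i-j)$ for $1\le i\ne j\le n$ and zero diagonal. Classical bounds for the discrete Hilbert transform give, with $c$ absolute,
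$$
\|H_n\|_{\ell^1\to\ell^{1,\infty}}\le c,\qquad \|H_n\|_{\ell^t\to\ell^t}\le c\max\{t,t'\}\quad(1<t<\infty). \tag{5}
$$
For the filtration by initial segments,
$$
H_n^*\mathbf 1(i)\ge\sum_{j<i}\frac1{i-j}\ge\log i. \tag{6}
$$

## 3. Proof of Theorem A

The key lemma needs no upper estimate on $F$. Its proof uses heavy-tailed random multipliers, an idea from Nikishin–Maurey factorization theory.

**Lemma 1.** *Let $E$ have a lower $p$-estimate, $p<\infty$, and let $F$ be L-convex. If $p<\rho<\infty$ or $\rho=2$, then for disjoint $h_1,\dots,h_n\in E$,*
$$
\Big\|\Big(\sum_j|Th_j|^\rho\Big)^{1/\rho}\Big\|_F\le C\|T\|\Big\|\sum_jh_j\Big\|_E .
$$

*Proof.* Choose $0<\tau\le p$ so small that $F$ is $\tau$-convex and $\|\sum x_k\|_E^\tau\le C\sum\|x_k\|_E^\tau$ for all finite sums. This is possible by the Aoki–Rolewicz theorem, since convexity passes to smaller exponents.

Let $Z$ be an $E$-valued random variable with countably many values. By $\tau$-convexity and the Fatou property,
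$$
\big\|(\mathbb E|TZ|^\tau)^{1/\tau}\big\|_F\le C\|T\|\,(\mathbb E\|Z\|_E^\tau)^{1/\tau}. \tag{7}
$$
Put $h=\sum h_j$. For $\rho=2$, take $Z=\sum\varepsilon_jh_j$. Then $|Z|=|h|$, and Khintchine's inequality gives the result.

Now let $\rho>p$. Take independent variables $\xi_j\in\{1,2,4,\dots\}$, independent of the signs, with $\mathbb P(\xi_j\ge2^k)=2^{-k\rho}$. Put $Z=\sum\varepsilon_j\xi_jh_j$.

*The left side of (7).* Suppose $\sum|a_j|^\rho=1$. For $a_j\neq0$, choose $k\ge0$ with $2^{-k-1}<|a_j|\le2^{-k}$. This shows that $\mathbb P(\xi_j|a_j|>\frac12)\ge|a_j|^\rho$. Hence
$$
\mathbb P\big(\max_j\xi_j|a_j|>\tfrac12\big)\ge1-\prod_j(1-|a_j|^\rho)\ge1-e^{-1}>\tfrac12 .
$$
By (4), $\mathbb E|\sum\varepsilon_j\xi_ja_j|^\tau\ge2^{-2-\tau}$. By homogeneity, pointwise,
$$
\Big(\sum_j|Th_j|^\rho\Big)^{1/\rho}\le C\,(\mathbb E|TZ|^\tau)^{1/\tau}.
$$

*The right side of (7).* Let $S_k=\{j:\xi_j\ge2^k\}$ and $N=\lfloor2^{k\rho}\rfloor$. Colour the indices independently, giving each of $N$ colours probability $2^{-k\rho}$ and otherwise leaving the index uncoloured. The colour classes are disjoint, and each has the law of $S_k$. The lower $p$-estimate therefore gives
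$$N\,\mathbb E\|h_{S_k}\|_E^p\le\ell_{(p)}(E)^p\|h\|_E^p.$$
Since $|Z|\le\sum_{k\ge0}2^k|h_{S_k}|$ and $\tau\le p$,
$$
\mathbb E\|Z\|_E^\tau\le C\sum_{k\ge0}2^{k\tau}\,\mathbb E\|h_{S_k}\|_E^\tau\le C\|h\|_E^\tau\sum_{k\ge0}2^{k\tau(1-\rho/p)}.
$$
The series converges because $\rho>p$. ∎

**The case $p<1$.** Choose $\rho$ with $p<\rho<\min\{r,1\}$. Since $t\mapsto t^\rho$ is subadditive,
$$V_rf\le V_\rho f\le\Big(\sum_j|Tf_j|^\rho\Big)^{1/\rho}.$$
Lemma 1 applies.

**The case $1\le p<q$.** Here $r>1$, and we may assume $r<\infty$. Since $r>\min\{p,2\}$, there is an exponent $\rho<r$ to which Lemma 1 applies. Discard the $f_j$ that vanish, and normalize so that $\|T\|=1$ and $\omega([1,n])=1$. By (2), it suffices to show that $\|V_rf\|_F\le C$.

We use a version of the dyadic decomposition of [CK]. Let $\mathcal D_0=\{[1,n]\}$. To form $\mathcal D_{d+1}$, split each non-singleton $I\in\mathcal D_d$ into its nonempty pieces in (3), with $\delta=\frac12$. This produces a finite tree whose leaves are the singletons.

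The members of $\mathcal D_d$ are disjoint. Its non-singleton members satisfy $\omega(I)\le2^{-d}$. Passing to parents, all its members satisfy $\omega(I)\le2^{1-d}$.

Every interval $J$ is the disjoint union of the maximal tree intervals contained in it. At most four of these lie in any one generation. Indeed, the parent of such an interval contains an endpoint of $J$ and has at most two children inside $J$. Minkowski's inequality now gives
$$
V_rf\le4\sum_{d\ge0}\Big(\sum_{I\in\mathcal D_d}|Tf_I|^r\Big)^{1/r}. \tag{8}
$$

Put
$$G_d=\Big(\sum_{I\in\mathcal D_d}|Tf_I|^\rho\Big)^{1/\rho},\qquad \Phi_d=\max_{I\in\mathcal D_d}|Tf_I|.$$
Lemma 1 gives $\|G_d\|_F\le C$. Split $\Phi_d$ into disjoint pieces according to which $I$ attains the maximum. The upper estimate and (2) give
$$
\|\Phi_d\|_F\le u^{(q)}(F)\Big(\sum_{I\in\mathcal D_d}\omega(I)^{q/p}\Big)^{1/q}\le C2^{-d\theta},
$$
with the usual modification when $q=\infty$. The $d$th term of (8) is at most
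$$
G_d^{\rho/r}\Phi_d^{1-\rho/r}\le2^{-d\theta(1-\rho/r)}\big(G_d+2^{d\theta}\Phi_d\big).
$$
Its quasi-norm therefore decays geometrically in $d$. Summing (8) by the Aoki–Rolewicz theorem proves the inequality.

**Sharpness (1).** Put $t=\max\{q,1\}$, $E=\ell^t$ and $F=\ell^{t,\infty}$. Since $q\le t\le p$, these lattices satisfy the required estimates, and $F$ is L-convex with the Fatou property. By (5) and (6), $K(E,F)\ge c_t\log(n/2)$ for every $n$.

**Sharpness (2).** Put $t=\min\{p,2\}$, and let $B$ be fractional Brownian motion with Hurst index $1/t$. Define $Tf=\int_0^1f\,dB$ on step functions.

If $t=2$, then $\mathbb E|Tf|^2=\|f\|_2^2$. If $t<2$, the Hardy–Littlewood–Sobolev inequality gives
$$
\mathbb E|Tf|^2=c_t\iint f(x)\overline{f(y)}\,|x-y|^{2/t-2}\,dx\,dy\le C\|f\|_t^2 .
$$
Since Gaussian moments are comparable, $T$ extends to a bounded operator $L^p[0,1]\to L^q(\mathbb P)$.

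Use the filtration $\{[0,x]:x\in\mathbb Q\cap[0,1]\}$. Then $(V_t\mathbf 1)^t=W[0,1]$, where $W[a,b]$ is the $t$th power of the $t$-variation of $B$ on $[a,b]$. It is known that this is almost surely infinite [Pr]. We need only $\mathbb EW[0,1]=\infty$, and we include the argument.

Suppose that the mean is finite. Self-similarity and stationarity of increments give $\mathbb EW[a,b]=(b-a)\mathbb EW[0,1]$. So the inequality
$$W[0,1]\ge\sum_{i=1}^nW\Big[\frac{i-1}n,\frac in\Big]$$
is almost surely an equality. The right side has the law of $\frac1n\sum_{i\le n}W[i-1,i]$. This converges to a constant, because the increments of $B$ are ergodic. Hence $W[0,1]$ is almost surely constant, contradicting $W[0,1]\ge|B(1)|^t$.

Since $q>t$, we conclude that $V_t\mathbf 1\notin L^q$. ∎

## 4. Proof of Theorem B

In this section, $c$ denotes absolute constants.

Let $\|T\|=1$ and take $g\in F'$ with $\|g\|_{F'}\le1$. Partition the underlying space of $F$ into sets $B_k$ on which $T^*f=|Tf_{[1,k]}|$. Choose $g_k$ with $|g_k|=|g|\chi_{B_k}$ and with phases such that
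$$
\int|g|\,T^*f=\sum_{j\le k}b_{jk},\qquad b_{jk}=\int g_k\,Tf_j . \tag{9}
$$
For all scalars $a_j,a_k'$,
$$
\Big|\sum_{j,k}b_{jk}a_ja_k'\Big|\le\Big\|\sum a_jf_j\Big\|_E\Big\|\sum a_k'g_k\Big\|_{F'} . \tag{10}
$$
Since $F'$ norms $F$, it suffices to bound the sum in (9).

By duality, $\ell_{(q')}(F')=u^{(q)}(F)$ [MS, Proposition 2.1] and $M_{(q')}(F')\le M^{(q)}(F)$ [LT, Proposition 1.d.4]. Replacing $b_{jk}$ by $b_{n+1-k,\,n+1-j}$ preserves the triangular sum and exchanges the two factors in (10). We may therefore exchange the roles of $\alpha=1/p$ and $\beta=1/q'$.

### Part (a)

We use the induction of [MS], which follows Tao, with a different splitting threshold.

Define $\eta$ from the vectors $g_k\in F'$ and the exponent $q'$, just as $\omega$ was defined from the $f_j$ and $p$. Let $\Delta(I)$ be the sum of $b_{jk}$ over $j,k\in I$ with $j\le k$. Put
$$
\delta=e^{-1/\alpha},\qquad D=\frac1{\delta^{1-\beta}-\delta^\alpha}=\frac e{e^{\theta/\alpha}-1}\le\frac{e\alpha}\theta .
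$$
We prove by induction on $|I|$ that
$$|\Delta(I)|\le D\,\omega(I)^\alpha\eta(I)^\beta.$$
This is trivial if $I$ is empty or $\omega(I)\eta(I)=0$. Otherwise, normalize so that $\omega(I)=\eta(I)=1$, and split $I$ as in (3). Then
$$
\Delta(I)=\Delta(I^-)+\sum_{\substack{j,k\in I\\ j\le i_0\le k}}b_{jk}+\Delta(I^+).
$$
Let $y=\eta(\{i_0\}\cup I^+)$, so that $\eta(I^-)\le1-y$. By (10) and the induction hypothesis,
$$
\begin{aligned}
|\Delta(I)|&\le D(1-\delta)^\alpha(1-y)^\beta+(1+D\delta^\alpha)y^\beta\\
&\le D\big[(1-\delta)^{1-\beta}(1-y)^\beta+\delta^{1-\beta}y^\beta\big]\le D.
\end{aligned}
$$
Here we used $\alpha>1-\beta$, the identity $1+D\delta^\alpha=D\delta^{1-\beta}$, and Hölder's inequality.

By (2), $K(E,F)\le(e\alpha/\theta)\,\ell_{(p)}(E)u^{(q)}(F)$. By symmetry, the same holds with $\beta$ in place of $\alpha$. ∎

### Part (b)

Here we replace the induction by an exact factorization of the kernel $\operatorname{sgn}(y-x)$.

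**Lemma 2.** *Let $0<\lambda<1$, and put*
$$u_t(x)=|t-x|^{-\lambda},\qquad v_t(y)=\operatorname{sgn}(y-t)\,|y-t|^{\lambda-1}.$$
*Then for $x\ne y$,*
$$
\lim_{N\to\infty}\int_{-N}^Nu_t(x)v_t(y)\,dt=\pi\tan\frac{\pi\lambda}2\,\operatorname{sgn}(y-x).
$$

*Proof.* The integrand is $O(1/|t|)$ at infinity, so bounded shifts of the endpoints do not affect the limit. By translation, dilation and reflection, we may take $x=0$ and $y=1$.

The interval $(0,1)$ contributes the beta integral $\pi/\sin\pi\lambda$. With the substitution $z=t/(1+t)$, the two remaining half-lines together contribute
$$
\int_0^\infty\big[t^{-\lambda}(1+t)^{\lambda-1}-(1+t)^{-\lambda}t^{\lambda-1}\big]dt
=\int_0^1\frac{z^{-\lambda}-z^{\lambda-1}}{1-z}\,dz=-\pi\cot\pi\lambda .
$$
The last step is the reflection formula for the digamma function. The sum of the two contributions is $\pi\tan(\pi\lambda/2)$. ∎

*Step 1: domination.* By $p$-concavity, the map $a\mapsto\sum a_jf_j$ from $\ell^\infty_n$ to $E$ has $p$-summing norm at most $M_{(p)}(E)\|f\|_E$. Likewise, $a'\mapsto\sum a_k'g_k$ has $q'$-summing norm at most $M^{(q)}(F)$.

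Divide $(b_{jk})$ by $M_{(p)}(E)M^{(q)}(F)\|f\|_E$. Pietsch's domination theorem and (10) give probability vectors $(w_j)$ and $(z_k)$ with
$$
\Big|\sum_{j,k}b_{jk}a_ja_k'\Big|\le\Big(\sum w_j|a_j|^{1/\alpha}\Big)^\alpha\Big(\sum z_k|a_k'|^{1/\beta}\Big)^\beta . \tag{11}
$$
At the cost of a factor arbitrarily close to $1$, we may assume that all weights are positive. By symmetry, assume $\alpha\ge\beta$. Put
$$
\lambda=\frac\alpha{1+\theta}=1-m,\qquad \epsilon=\frac\theta{1+\theta},\qquad L=\frac{1+\theta}2 .
$$
Then $\lambda/\alpha=(1-\lambda)/\beta=1-\epsilon$.

*Step 2: factorization.* Partition $[-\frac12,\frac12]$ into consecutive intervals $I_1,J_1,\dots,I_n,J_n$ with
$$|I_j|=\lambda w_j,\qquad |J_k|=(1-\lambda)z_k.$$
On $I_j\times J_k$, the function $\operatorname{sgn}(y-x)$ equals $1$ if $j\le k$, and $-1$ otherwise.

For a function $\Psi(x,y)$, let $\mathcal B(\Psi)=\sum b_{jk}\Psi_{jk}$, where $\Psi_{jk}$ is the average of $\Psi$ over $I_j\times J_k$. Then
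$$
\sum_{j\le k}b_{jk}=\tfrac12\mathcal B(1)+\tfrac12\mathcal B(\operatorname{sgn}(y-x)),\qquad|\mathcal B(1)|\le1 .
$$
By Lemma 2,
$$
\operatorname{sgn}(y-x)=\frac{\tan(\pi m/2)}\pi\Big(\int_{-L}^Lu_t(x)v_t(y)\,dt+\Psi(x,y)\Big), \tag{12}
$$
where now $\Psi=\int_L^\infty(u_t\otimes v_t+u_{-t}\otimes v_{-t})\,dt$.

*Step 3: the main term.* By (11) and Jensen's inequality, $|\mathcal B(u_t\otimes v_t)|\le P^\alpha Q^\beta$, where
$$
P=\frac1\lambda\int_{\bigcup I_j}|t-x|^{\epsilon-1}dx,\qquad Q=\frac1{1-\lambda}\int_{\bigcup J_k}|t-y|^{\epsilon-1}dy .
$$
The intervals tile $[-\frac12,\frac12]$. So the weighted arithmetic–geometric mean inequality gives
$$
P^\alpha Q^\beta=(P^\lambda Q^{1-\lambda})^{1+\theta}
\le\Big(\int_{-1/2}^{1/2}|t-x|^{\epsilon-1}dx\Big)^{1+\theta}
\le\Big(\frac{2^{1-\epsilon}}\epsilon\Big)^{1+\theta}=\frac2{\epsilon^{1+\theta}} .
$$
Fubini's theorem applies, because the averages of $|u_t|$ and $|v_t|$ over each fixed interval are bounded in $t$. Hence
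$$
\Big|\mathcal B\Big(\int_{-L}^Lu_t\otimes v_t\,dt\Big)\Big|\le2(1+\theta)^{2+\theta}\theta^{-1-\theta}.
$$

*Step 4: the tail.* Write $(1-z)^{-\lambda}=\sum c_iz^i$ and $(1-z)^{\lambda-1}=\sum c_l'z^l$. The coefficients are nonnegative, and $\sum_{i+l=d}c_ic_l'=1$ for every $d$. For $|t|\ge L$,
$$u_t(x)v_t(y)=-t^{-1}(1-x/t)^{-\lambda}(1-y/t)^{\lambda-1}.$$
Therefore
$$
\Psi(x,y)=-2\sum_{i+l\text{ odd}}\frac{c_ic_l'\,x^iy^l}{(i+l)L^{i+l}},
$$
and the series converges uniformly on $[-\frac12,\frac12]^2$. By (11), $|\mathcal B(x^iy^l)|\le2^{-i-l}$. Thus
$$
|\mathcal B(\Psi)|\le2\sum_{d\text{ odd}}\frac1{d(1+\theta)^d}=\log\frac{2+\theta}\theta\le\log\frac3\theta .
$$

*Step 5: conclusion.* Substituting these estimates in (12) gives the explicit bound
$$
\Big|\sum_{j\le k}b_{jk}\Big|\le\frac12+\Lambda\Big[(1+\theta)^{2+\theta}\theta^{-\theta}+\frac\theta2\log\frac3\theta\Big].
$$
For $0<\theta\le1$, the bracket is at most $1+c\,\theta\log(2/\theta)$. By (1),
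$$
\Lambda\theta\log\frac2\theta\le m\log\frac1m+m\log\frac{2m}\theta\le1+\log(4\Lambda).
$$
This proves (b). ∎

### Part (c)

If $\theta>m/4$, then $\Lambda<4$ and there is nothing to prove. So assume $\theta\le m/4$. Since $\alpha,\beta\ge m$, both $1/p'=\beta-\theta$ and $1/q=\alpha-\theta$ are positive. Hence $1<p<q<\infty$.

On $\mathbb R$, define
$$
Tf(x)=\int\frac{\operatorname{sgn}(x-y)}{|x-y|^{1-\theta}}f(y)\,dy,\qquad \mathcal If(x)=\int\frac{f(y)}{|x-y|^{1-\theta}}\,dy .
$$
Their Fourier multipliers are, respectively,
$$-2i\,\Gamma(\theta)\sin(\pi\theta/2)\operatorname{sgn}(\xi)|\xi|^{-\theta}\quad\text{and}\quad 2\Gamma(\theta)\cos(\pi\theta/2)|\xi|^{-\theta}.$$
Hence $T=\tan(\pi\theta/2)\,\mathcal I\mathcal H$, where $\mathcal H$ is the Hilbert transform.

Pichorides' theorem [Pi] gives the equality in
$$
\|\mathcal H\|_{p\to p}=\cot\Big(\frac\pi2\min\Big\{\frac1p,\frac1{p'}\Big\}\Big)\le\cot\frac{\pi(m-\theta)}2\le\Big(1+\frac{c\theta}m\Big)\cot\frac{\pi m}2 .
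$$
The Hardy–Littlewood–Sobolev bound of [LL, Theorem 4.3] reads, in dimension one,
$$
\|\mathcal I\|_{p\to q}\le\frac{2^{1-\theta}}\theta\,\alpha\beta\Big[\Big(\frac{1-\theta}{1-\alpha}\Big)^{1-\theta}+\Big(\frac{1-\theta}{1-\beta}\Big)^{1-\theta}\Big].
$$
It follows that
$$
\|\mathcal I\|_{p\to q}\le\frac2\theta\Big(\frac{\alpha\beta}{\beta-\theta}+\frac{\alpha\beta}{\alpha-\theta}\Big)\le\frac2\theta\cdot\frac{1+\theta}{1-\theta/m}.
$$
Combining these bounds,
$$\|T\|_{p\to q}\le\pi\cot(\pi m/2)\,(1+c\theta/m).$$

Take $f=\chi_{[0,1]}$ and the filtration $\{[0,a]:a\in\mathbb Q\cap[0,1]\}$. Letting $a\to x$ shows that $T^*f(x)\ge x^\theta/\theta$ for $0<x<1$. Hence
$$\|T^*f\|_q\ge\int_0^1T^*f\ge\frac1{\theta(1+\theta)}.$$
Therefore, by (1),
$$C(p,q)\ge\Lambda(1-c\theta/m)\ge\Lambda-c.$$

Finally, $C(p,q)\ge1$ trivially. Together with (c) and (1), this gives $C(p,q)\ge R/c$. So (a) is optimal up to an absolute factor. ∎

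## 5. Proof of Theorems C and D

We use the lattice form of Krivine's theorem [Kr, Sc]. If $X$ is an infinite-dimensional Banach lattice, then for every $n$ there are disjoint positive $x_1,\dots,x_n\in X$ such that, for all scalars $a_j$,
$$
\|a\|_{\ell^{s(X)}}\le\Big\|\sum a_jx_j\Big\|_X\le2\|a\|_{\ell^{s(X)}} . \tag{13}
$$
Write $s=s(F)$ and $\sigma=\sigma(E)$. By [MS, Proposition 2.1], $s(E')=\sigma'$.

**Lemma 3.** *For every Banach function lattice $Z$ with the Fatou property,*
$$K(Z,\ell^s_n)\le2K(Z,F),\qquad K(\ell^\sigma_n,Z)\le2K(E,Z).$$

*Proof.* Let $J:\ell^s_n\to F$ be the lattice embedding given by (13). For $S:Z\to\ell_n^s$, we have $(JS)^*f=J(S^*f)$. This gives the first inequality.

For the second, apply (13) in $E'$ to obtain $x_1,\dots,x_n$ with disjoint supports $B_1,\dots,B_n$. Define $Q:E\to\ell^\sigma_n$ by $Qf=(\int fx_j)_j$. Its adjoint is $a\mapsto\sum a_jx_j$. By (13), $\|Q\|\le2$, and every $a\in\ell^\sigma_n$ equals $Qf$ for some $f$ with $\|f\|_E\le(1+\epsilon)\|a\|_\sigma$, for any prescribed $\epsilon>0$.

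A filtration of $\{1,\dots,n\}$ lifts to a filtration for $E$ through $A\mapsto\bigcup_{j\in A}B_j$. For $S:\ell_n^\sigma\to Z$ and the lifted filtration, $(SQ)^*f=S^*a$. This gives the second inequality. ∎

We also need the following fact, essentially from [KP]. If $1\le s\le t\le\sigma\le\infty$ for some $t\in(1,\infty)$, then
$$
K(\ell^\sigma_n,\ell^s_n)\longrightarrow\infty\qquad(n\to\infty). \tag{14}
$$
Indeed, normalizing counting measure does not change $K$. With this normalization, $\|H_n\|_{\sigma\to s}\le\|H_n\|_{t\to t}$. So (14) follows from (5) and (6).

### The general part of Theorem C

Suppose that a Banach function lattice $X$ with the Fatou property has (U). Taking $y_j=Tf_j$ shows that $K(Z,X)\le U$ for every domain $Z$. Conversely, if $\sup_nK(\ell_n^\infty,X)<\infty$, then the operators $a\mapsto\sum a_jy_j$ show that $X$ has (U).

By Lemma 3 and (14), property (U) therefore forces $s(X)=\infty$. In particular, (ii) forces $s(F)=\infty$, and (iii) forces $\sigma(E)=1$.

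*Sufficiency.* Case (i) follows from Theorem B(a), and case (ii) was just proved.

In case (iii), $E$ has a lower $2$-estimate. So its norm is order continuous, and its Banach dual is $E'$. In the notation of (9), let $y_k\in E'$ represent the functional $h\mapsto\int g_k\,Th$. Then $\|\sum a_ky_k\|_{E'}\le1$ whenever all $|a_k|\le1$. Applying (U) in reverse order,
$$
\Big|\sum_{j\le k}b_{jk}\Big|=\Big|\sum_j\int f_j\sum_{k\ge j}y_k\Big|
\le\|f\|_E\Big\|\max_j\Big|\sum_{k\ge j}y_k\Big|\Big\|_{E'}\le U\|f\|_E .
$$

*Necessity.* Suppose $K(E,F)<\infty$ and $\sigma\ge s$. Lemma 3 gives $K(\ell_n^\sigma,\ell_n^s)\le4K(E,F)$. By (14), either $\sigma=s=\infty$ or $\sigma=s=1$.

In the first case, $K(\ell_n^\infty,F)\le2K(E,F)$ for all $n$, so $F$ has (U).

In the second case, $K(E,\ell^1_n)\le2K(E,F)$ for all $n$. Given $y_1,\dots,y_n\in E'$, define $S:E\to\ell^1_n$ by $Sf=(\int fy_j)_j$. Then
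$$\|S\|=\sup_{|a_j|\le1}\Big\|\sum a_jy_j\Big\|_{E'}.$$
Put $Y=\max_k|\sum_{j\le k}y_j|$, and partition the underlying space into sets $B_k$ on which the maximum is attained at $k$. Let $f\in E$. After multiplying $f$ by a unimodular function,
$$
\int|f|Y=\sum_k\int_{B_k}f\sum_{j\le k}y_j=\sum_jS(f\chi_{B_j\cup\dots\cup B_n})(j)\le\|S^*f\|_{\ell^1},
$$
where the filtration consists of the sets $B_j\cup\dots\cup B_n$. Hence $\|Y\|_{E'}\le2K(E,F)\|S\|$, and $E'$ has (U). ∎

### Rearrangement-invariant spaces

**Lemma 4.** *Let $X$ be a rearrangement-invariant Banach function lattice with* (U). *There are $\epsilon\in(0,1)$, $C$ and $n_0$, depending only on $U$, with the following property. If $n\ge n_0$, if $e_1,\dots,e_n$ are indicators of disjoint sets of equal finite measure, and if $\psi(k)=\|e_1+\dots+e_k\|_X$, then*
$$\psi(n)\le C\,\psi(\lceil n^{1-\epsilon}\rceil).$$

*Proof.* Put $y_j=\sum_{i\ne j}e_i/(i-j)$. By (6), the left side of (U) is at least $\frac12\psi(n)\log(n/2)$.

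Suppose all $|a_j|\le1$. Applying (5) with $t=2+\log(n/k)$ gives
$$(H_na)^\downarrow_k\le ct(n/k)^{1/t}\le c_1\big(1+\log(n/k)\big),$$
where $c_1\ge1$ is absolute. Since $\sum a_jy_j=\sum(H_na)_ie_i$, separating the $\lceil n^{1-\epsilon}\rceil$ largest coordinates yields
$$
\tfrac12\psi(n)\log\frac n2\le Uc_1\Big[(1+\log n)\,\psi(\lceil n^{1-\epsilon}\rceil)+(1+\epsilon\log n)\,\psi(n)\Big].
$$
Take $\epsilon=1/(4Uc_1)$. For large $n$, the last term can be absorbed into the left side. ∎

*End of the proof of Theorem C.* Let $X$ be rearrangement-invariant over a nonatomic measure, with the Fatou property and (U). Let $\varphi$ be its fundamental function.

Divide a set of finite measure $\tau$ into $n$ equal parts, apply Lemma 4, and let $n\to\infty$. This gives $\varphi(\tau)\le C\varphi(0+)$ for every $\tau$. Hence $\varphi(0+)>0$, which gives $\|x\|_X\ge\varphi(0+)\|x\|_\infty$. Also $\varphi$ is bounded, so $\mathbf 1\in X$ by the Fatou property. Thus $X=L^\infty$. Conversely, $L^\infty$ clearly has (U).

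Apply this to $F$ and to $E'$, and use $E=E''$. ∎

### Proof of Theorem D

The sufficiency rests on a rearrangement inequality that involves no norm.

**Lemma 5.** *Let $y_1,\dots,y_n$ be bounded scalar sequences, and let $Y=\max_k|\sum_{j\le k}y_j|$. Then for every $N\ge1$,*
$$
Y^\downarrow_{2N^2}\le2\max_{a\in\{-1,0,1\}^n}\Big(\sum_ja_jy_j\Big)^\downarrow_N .
$$

*Proof.* Write $S_k=\sum_{j\le k}y_j$, and suppose that $Y>2t$ at $2N^2$ points. We find $a\in\{-1,0,1\}^n$ such that $|\sum a_jy_j|>t$ at $N$ points.

For each of the given points $i$, choose $k(i)$ with $|S_{k(i)}(i)|>2t$. Order the points so that $k(i)$ is nondecreasing. Divide them into $2N$ consecutive groups of $N$ points, and let $k_b$ be the least value of $k(i)$ in group $b$.

If $|S_{k_b}|>t$ throughout group $b$ for some $b$, we are done.

Otherwise, every group $b$ contains a point $i_b$ with $|S_{k_b}(i_b)|\le t$. The sequence
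$$z_b=\sum_{k_b<j\le k(i_b)}y_j$$
then satisfies $|z_b(i_b)|>t$. The index intervals defining the $z_b$ are disjoint, since $k(i_b)\le k_{b+1}$. So every sum $\sum_b\varepsilon_bz_b$ has the required form.

By (4), the expected number of the $2N$ points $i_b$ at which this sum exceeds $t$ in modulus is at least $N$. Some choice of signs achieves this. ∎

Suppose that $\phi(k^2)\le D\phi(k)$ for all $k$, and put $[x]=\sup_k\phi(k)x_k^\downarrow$. We first compare $[x]$ with the norm.

For $i\ge\sqrt k$, we have $\phi(k)\le D\phi(i)$. For $i<\sqrt k$, we have $\phi(k)\le D\phi(\lceil\sqrt k\rceil)\le2D\sqrt k\,\phi(i)$. Therefore $\frac{\phi(k)}k\sum_{i\le k}1/\phi(i)\le3D$, and so
$$[x]\le\|x\|_{\mathfrak m_\phi}\le3D[x].$$

For $k\ge2$, choose $N\ge1$ with $2N^2\le k\le8N^2$. Then $\phi(k)\le8\phi(N^2)\le8D\phi(N)$, and Lemma 5 gives
$$
\phi(k)Y_k^\downarrow\le16D\sup_{|a_j|\le1}\Big[\sum a_jy_j\Big].
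$$
The same bound holds for $k=1$, because $Y_1^\downarrow=\max_k\|S_k\|_\infty$. Thus $\mathfrak m_\phi$ has (U), with $U\le48D^2$.

Conversely, suppose that $\mathfrak m_\phi$ has (U). Its fundamental function is $\phi$. So Lemma 4 gives $\phi(n)\le C\phi(\lceil n^{1-\epsilon}\rceil)$ for large $n$. Iterating this a fixed number of times, depending only on $\epsilon$, gives $\phi(k^2)\le D\phi(k)$ for all large $k$. Enlarging $D$ covers the remaining $k$. ∎
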